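# On closed-form travelling waves of the complex one-dimensional Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the travelling waves of the complex Ginzburg–Landau equation with a polynomial nonlinearity, without assuming that they are single-valued. For all parameters in the dissipative case, we prove that only finitely many algebraic curves in phase space carry nonconstant closed-form waves. No other nonconstant wave can be constructed from Abelian functions, linear differential equations, and algebraic differential equations of order at most two. For the cubic and quintic equations, outside an explicit countable set of values of one parameter, the closed-form waves are exactly the known meromorphic ones. In particular, the homoclinic holes of the cubic equation then have no closed form.

*Keywords:* travelling wave, Puiseux series, invariant algebraic curve, irreducibility, complex Ginzburg–Landau equation.

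## 1 Introduction

The one-dimensional complex Ginzburg–Landau equation (CGLE) is a basic model of pattern formation and spatiotemporal chaos [1]. We take it in the form

$$
iA_t+pA_{xx}+\left(q_1|A|^2+\dots+q_n|A|^{2n}\right)A-i\gamma A=0, \tag{1}
$$

where $p,q_k\in\mathbb C$, $pq_n\ne0$ and $\gamma\in\mathbb R$. The cubic equation is $n=1$ and the quintic equation is $n=2$. Travelling waves are the solutions

$$
A=\sqrt{M(\xi)}\,e^{i(\varphi(\xi)-\omega t)},\qquad \xi=x-ct,\qquad c,\omega\in\mathbb R .
$$

Write $c/p=\kappa_r-i\kappa$ with $\kappa_r,\kappa$ real, and put

$$
\psi=\varphi'-\frac{\kappa_r}{2},\qquad u=\frac{M'}{2M}+i\psi,\qquad v=\frac{M'}{2M}-i\psi .
$$

Then (1) reduces to a complex form of the third order system of [19]:

$$
u'=-u^2+\kappa u-P(M),\qquad v'=-v^2+\kappa v-\bar P(M),\qquad M'=(u+v)M. \tag{2}
$$

Here

$$
P(M)=\frac{\omega-i\gamma+q_1M+\dots+q_nM^n}{p}+\frac{\kappa_r^2}{4}-\frac{i\kappa\kappa_r}{2},
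$$

and $\bar P$ has the conjugate coefficients. We assume throughout that the equation is dissipative:

$$
b=b_r+ib_i=q_n/p\notin\mathbb R. \tag{3}
$$

Some such condition is needed, since (1) includes the integrable nonlinear Schrödinger equation.

Musette and Conte [17] searched for exact waves through first order equations for $M$. Hone [12] used the residue theorem to exclude elliptic travelling waves of the cubic equation for generic parameters. Vernov [22] applied this method to $\psi$ and concluded that standing waves are not elliptic either. That conclusion has an exception: $\psi$ has further poles at the zeros of $M$, and an elliptic wave exists for $b_r=0$ [7, §5.1].

Conte and Ng [5], following Eremenko [9], proved for $n\le2$ that a meromorphic $M$ is elliptic, rational in an exponential, or rational. Conte, Musette, Ng and Wu [6,7] then listed all such waves. There are eleven families, four for the cubic equation and seven for the quintic one.

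This classification assumes that $M$ is meromorphic on $\mathbb C$. Whether nonmeromorphic exact waves exist is left open in [6]. The question matters because important observed structures are absent from the list, among them van Hecke's homoclinic holes [11] and the modulated amplitude waves [3].

The goal of this paper is to remove the assumption of meromorphy. We use the approach of Nishioka [18] and Umemura [21] to the irreducibility of the first Painlevé equation, which is to study invariant varieties with coefficients in an arbitrary differential field. Jaoui [14] has proved irreducibility for generic polynomial vector fields, whereas we treat every member of the special family (2). The link between explicit waves and invariant algebraic curves appears in [10], and Puiseux series were used to find such curves in the plane by Demina [8].

## 2 Closed-form functions

All differential fields below contain $\mathbb C$, on which the derivation vanishes. A field of meromorphic functions on a disc is a *closed-form field* if it is the last term of a finite tower of differential fields $\mathbb C=K_0\subset K_1\subset\dots\subset K_N$ in which each step has one of three types:

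- **(I)** $K_{k+1}$ has transcendence degree at most two over $K_k$.
- **(II)** $K_{k+1}$ is generated by a fundamental matrix of a linear differential system, of any order, over $K_k$.
- **(III)** $K_{k+1}$ is generated by the values at $(f_1,\dots,f_g)\in K_k^g$ of the meromorphic functions on an Abelian variety $\mathbb C^g/\Omega$.

A function *has a closed form* if its restriction to some disc lies in a closed-form field. Type (I) covers algebraic operations, quadratures, exponentials, and the solution of any algebraic differential equation of order one or two. The class therefore contains the elementary, elliptic, hypergeometric and Painlevé functions and their compositions. Arbitrary branching is allowed.

Put $\sigma=2/n$, and let $\alpha_1,\alpha_2$, with $|\alpha_1|\le|\alpha_2|$, be the roots of

$$
\alpha^2-(\sigma+1)\frac{b_r}{b_i}\,\alpha-\frac{\sigma(\sigma+2)}{4}=0. \tag{4}
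$$

They are real and nonzero. We call (1) *resonant* if $1-8(n+2)\alpha_1^2$ is the square of a rational number. This happens for only countably many values of $b_r/b_i$. By (4), resonance requires

$$
|b_r/b_i|\ge\frac{47}{6\sqrt6}>3\quad(n=1),\qquad |b_r/b_i|\ge\frac{23}{8\sqrt2}>2\quad(n=2).
$$

A *solution* will mean a solution $y=(u,v,M)$ of (2) with $M\not\equiv0$. The constant solutions are the plane waves. An *invariant curve* is an irreducible algebraic curve in $\mathbb C^3$ that is invariant under (2) and does not lie in the plane $M=0$. On such a curve $M$ satisfies a first order autonomous equation, so it has a closed form.

**Theorem.** *Assume (3).*

*(a) Either a nonconstant solution lies on an invariant curve, or $u,v,M$ are algebraically independent over every closed-form field. In the second case none of $M$, $\psi$, $\varphi$, $\sqrt M e^{i\varphi}$ has a closed form.*

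*(b) There are only finitely many invariant curves. In the nonresonant case there are at most two for odd $n$ and at most four for even $n$.*

*(c) If $n\le2$ and the equation is nonresonant, every solution on an invariant curve is meromorphic on $\mathbb C$. It is elliptic, rational in one exponential, or rational.*

Together with [5,7] this gives the following.

**Corollary.** *A travelling wave of the nonresonant cubic or quintic CGLE has a closed form if and only if $M$ is meromorphic on $\mathbb C$. Thus the list of [7] contains all nonconstant closed-form waves.*

## 3 Nonexistence of further closed-form solutions

### 3.1 The dominant balances

We introduce a local parameter $s$ at $M=\infty$ and a number $\varepsilon$ as follows:

- for odd $n$: $M=s^{-2}$ and $\varepsilon=1/n$;
- for even $n$: $M=s^{-1}$ and $\varepsilon=2/n$.

Put $z=s^{1/\varepsilon}$, so that $M=z^{-\sigma}$ and $M^n=z^{-2}$. Put also

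$$
Y=(U,V)=(zu,zv),\qquad \ell=-(U+V)/\sigma .
$$

System (2) becomes

$$
z'=\ell,\qquad zY'=f(s,Y):=\begin{pmatrix}-U^2+\ell U+\kappa zU-z^2P(M)\\ -V^2+\ell V+\kappa zV-z^2\bar P(M)\end{pmatrix}. \tag{5}
$$

The map $f$ is polynomial in $s,U,V$, and $z^2P(M)=b$ at $s=0$.

A *balance* is a point $Y_0$ with $f(0,Y_0)=0$. The value $\lambda$ of $\ell$ at a balance is nonzero, since otherwise $b=-U^2=-V^2=\bar b$. So we can write $U=\lambda\rho_+$ and $V=\lambda\rho_-$, with $\rho_\pm=-\sigma/2\pm i\alpha$. The equations $f(0,Y_0)=0$ become

$$
b_r=\lambda^2\left(\alpha^2-\tfrac14\sigma(\sigma+2)\right),\qquad b_i=\lambda^2(\sigma+1)\alpha .
$$

Hence $\alpha$ solves (4), and each root gives two balances $\pm Y_0$.

Near a balance consider the holomorphic vector field $X=(z/\ell)\,d/d\xi$, given by

$$
Xs=\varepsilon s,\qquad XY=f/\ell .
$$

Its eigenvalues are $\varepsilon$ and those of the matrix

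$$
\begin{pmatrix}1-2\rho_+-\rho_+/\sigma&-\rho_+/\sigma\\ -\rho_-/\sigma&1-2\rho_--\rho_-/\sigma\end{pmatrix}.
$$

Computing its trace and determinant, we find the *indices*

$$
j_\pm=\sigma+\tfrac32\pm\tfrac12\sqrt{1-8(n+2)\alpha^2},\qquad j_+j_-=(\sigma+1)(\sigma+2)+2(n+2)\alpha^2. \tag{6}
$$

For $n\le2$ these are the Fuchs indices of [4,16]. Their real parts exceed $1$.

Since $\alpha_2^2\ge|\alpha_1\alpha_2|=(n+1)/n^2$, the indices for $\alpha_2$ are never real. The indices for $\alpha_1$ are both rational in the resonant case. Otherwise neither is rational.

### 3.2 Invariant surfaces

Give $u,v$ weight $1$ and $M$ weight $\sigma$. Let $D$ be the derivation defined by (2). Its leading part

$$
D_0=-(u^2+bM^n)\partial_u-(v^2+\bar bM^n)\partial_v+(u+v)M\partial_M
$$

raises weights by $1$, and the remaining terms raise them by less.

A nonzero polynomial $F$ is a *Darboux polynomial* of a derivation $\delta$ if $\delta F=\Lambda F$ for some polynomial $\Lambda$, called the cofactor. Factors of a Darboux polynomial are Darboux polynomials.

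We need one elementary fact. A linear form $\beta_1u+\beta_2v$ is a Darboux polynomial of $-u^2\partial_u-v^2\partial_v$ only if $\beta_1\beta_2(\beta_1+\beta_2)=0$. So, up to a scalar, the homogeneous Darboux polynomials of this derivation and their cofactors are

$$
u^kv^l(u-v)^r,\qquad \Lambda=-(k+r)u-(l+r)v,\qquad k,l,r\ge0. \tag{7}
$$

The next proof compares a cofactor with the indices, an idea that goes back to Yoshida [23].

**Lemma 1.** *Over any field containing $\mathbb C$, every weighted homogeneous Darboux polynomial of $D_0$ is a scalar multiple of a power of $M$.*

*Proof.* Suppose $F$ is such a polynomial, of positive weight and not divisible by $M$. These are algebraic equations and inequations on finitely many coefficients. By the Nullstellensatz we may therefore take $F$ over $\mathbb C$.

The product of the polynomials $F(u,v,\zeta M)$ over $\zeta^n=1$ is a Darboux polynomial in $u$, $v$ and $m=M^n$. Passing to a factor, we may assume that $F$ is irreducible in $\mathbb C[u,v,m]$, has weight $w\ge1$, and is not divisible by $m$.

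The cofactor has weight one, so it is linear in $u,v$. Hence $F(u,v,0)$ and $\Lambda$ are given by (7), with $w=k+l+r$.

Write $F=z^{-w}\Phi(U,V)$, where $\Phi=F(U,V,1)$. The polynomial $\Phi$ is squarefree, because the substitution $m=z^{-2}$ is unramified off $m=0$. The restriction $X_0$ of $X$ to $s=0$ satisfies

$$
X_0\Phi=\bigl(w+\Lambda(U,V)/\ell\bigr)\Phi .
$$

Take a balance with $\alpha=\alpha_2$. There $j_+/j_-$ is not real. By Poincaré's theorem [13], $X_0$ is linear and diagonal in suitable analytic coordinates $x_\pm$, and the axes are its only invariant analytic curves through the balance. Thus $\Phi$ is a unit times $x_+^{\mu_+}x_-^{\mu_-}$, with $\mu_\pm\in\{0,1\}$. Evaluating the cofactor at the balance gives

$$
\mu_+j_++\mu_-j_-=(k+l)\left(1+\frac\sigma2\right)+r(1+\sigma)-i\alpha_2(k-l). \tag{8}
$$

The real part of the right side lies in $(0,1+\sigma]$ if $w=1$, and is at least $2+\sigma$ if $w\ge2$. It is therefore neither $0$ nor $\sigma+3/2$, so $\mu_+=\mu_-=1$. Then (8) gives $k=l$ and

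$$
2\sigma+3=k(2+\sigma)+r(1+\sigma).
$$

If $k\ge2$, the right side is too large. If $k=0$, then $r=2+1/(1+\sigma)$ is not an integer. Hence $k=l=r=1$, and

$$
F=uv(u-v)+m(\beta_1u+\beta_2v),\qquad \Lambda=-2(u+v).
$$

Since $D_0m=n(u+v)m$, the coefficients of $mu^2$, $mv^2$ and $muv$ in $D_0F=\Lambda F$ give

$$
(n+1)\beta_1=\bar b,\qquad (n+1)\beta_2=-b,\qquad 2(\bar b-b)+(n+2)(\beta_1+\beta_2)=0 .
$$

These equations force $b=\bar b$, contrary to (3). ∎

For a differential field $(K,\partial)$, we extend $D$ to $K[u,v,M]$ by letting it act as $\partial$ on the coefficients.

**Proposition 1.** *Up to a scalar, $M$ is the only irreducible Darboux polynomial of $D$ in $K[u,v,M]$. Consequently, no solution $y$ in an extension of $K$ has $\operatorname{trdeg}_KK(y)=2$.*

*Proof.* Let $DF=\Lambda F$, with $F$ nonconstant and not divisible by $M$. The cofactor $\Lambda$ has weight at most one, and the top weight part of $F$ is a Darboux polynomial of $D_0$. By Lemma 1 this part is a multiple of $M^N$ with $N\ge1$. So the part of $\Lambda$ of weight one is $N(u+v)$.

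Now set $M=0$. The top degree part of $F(u,v,0)$ is a Darboux polynomial of $-u^2\partial_u-v^2\partial_v$ with cofactor $N(u+v)$. This contradicts the signs in (7).

If $\operatorname{trdeg}_KK(y)=2$, the ideal of relations of $y$ over $K$ is principal, prime and stable under $D$. It is then generated by $M$, which is impossible because $M\ne0$. ∎

### 3.3 The Puiseux-series solutions

In Sections 3.3–3.5, $(K,\partial)$ is algebraically closed and $y$ is a solution for which $L=K(y)$ has transcendence degree one over $K$. We regard $L$ as the function field of a curve over $K$.

The function $M$ does not lie in $K$. Otherwise (2) would put first $u+v$, then $u^2+v^2$, and hence $u$ and $v$, in $K$. Therefore $M$ has a pole on the curve.

Each pole of $M$ gives an embedding of $L$ into the field of Puiseux series in $z$ over $K$, with $M=z^{-\sigma}$. We normalize $\operatorname{ord}z=1$. In this embedding

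$$
D=\partial+\ell\,\frac{d}{dz}, \tag{9}
$$

where $\partial$ acts on coefficients. Indeed, the two sides agree on $K(M)$, and $L$ is algebraic over $K(M)$.

**Lemma 2.** *At a pole of $M$, the series $Y$ has nonnegative order and its constant term is a balance.*

*Proof.* By (5) and (9),

$$
z\,\partial Y+\ell z\,\frac{dY}{dz}=f(s,Y).
$$

Suppose $Y$ begins with $(U_*,V_*)z^\nu$, where $\nu<0$. Put $\ell_*=-(U_*+V_*)/\sigma$. The terms in $z^{2\nu}$ show that each of $U_*,V_*$ equals either $0$ or $(1-\nu)\ell_*$. Adding them gives

$$
-\sigma\ell_*=k(1-\nu)\ell_*\quad\text{for some }k\in\{0,1,2\}.
$$

So $\ell_*=0$ and $U_*=V_*=0$, a contradiction. Thus the order is nonnegative, and the terms in $z^0$ give $f(0,Y_0)=0$. ∎

For odd $n$, the substitution $s\mapsto-s$ fixes $M$ and exchanges $Y_0$ and $-Y_0$. We therefore keep only one balance for each root $\alpha$ when $n$ is odd, and both when $n$ is even.

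At each balance we fix formal coordinates $(s,\eta_+,\eta_-)$ over $\mathbb C$, centred there, such that

$$
(X-j_\pm)^N\eta_\pm=0\quad\text{for some }N. \tag{10}
$$

These are Poincaré–Dulac coordinates [13]. To construct them, let $\mathfrak m$ be the maximal ideal of $\mathbb C[[s,Y-Y_0]]$. The real parts of the eigenvalues of $X$ on $\mathfrak m^k/\mathfrak m^{k+1}$ tend to infinity with $k$. So each generalized eigenspace of $X$ on $\mathfrak m/\mathfrak m^k$ stabilizes as $k$ grows, and generalized eigenvectors in $\mathfrak m/\mathfrak m^2$ lift to generalized eigenvectors in $\mathfrak m$.

**Lemma 3.** *At a pole of $M$, each series $\eta_\pm(s,Y)$ either vanishes identically or has order exactly $j_\pm$.*

*Proof.* By (9), $X$ acts on Puiseux series as $z\,d/dz+(z/\ell)\partial$. The second term raises the order, since $\operatorname{ord}\ell=0$. If $\eta_\pm$ begins with $gz^\nu$, where $g\neq0$, then the coefficient of $z^\nu$ in (10) is $(\nu-j_\pm)^Ng$. Hence $\nu=j_\pm$. ∎

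The functions $u$ and $v$ can also have poles at zeros of $M$. To avoid these poles we use the ring

$$
R=\mathbb C[M,Mu,Mv,Muv].
$$

It is stable under $D$, because $M'=Mu+Mv$,

$$
(Mu)'=Muv+\kappa Mu-MP,\qquad (Muv)'=2\kappa Muv-PMv-\bar PMu,
$$

and similarly for $(Mv)'$.

**Lemma 4.** *The elements of $R$ are regular at every place of $L/K$ where $M$ is regular.*

*Proof.* Let $\tau$ be a uniformizer at such a place and put $T=D\tau/\tau$. As in (9), $D=\partial+(D\tau)\,d/d\tau$. So an element $g$ of order $k$ in $\tau$ satisfies

$$
Dg/g=T\,(k+O(\tau))+O(1).
$$

Suppose $u$ has a pole of order $e\geq1$. By (2), $Du/u=-u+O(1)$. Hence $u=eT(1+O(\tau))$, and $T$ has a pole of order $e$. If $v$ also has a pole, the same argument shows that it has order $e$ and that $v=eT(1+O(\tau))$.

Now $DM/M=u+v$ shows that $M$ vanishes to order $e$ if only $u$ has a pole, and to order $2e$ if both do. In either case $Mu$, $Mv$ and $Muv$ are regular. The case where only $v$ has a pole is symmetric. ∎

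### 3.4 The case of nonrational indices

Suppose that at some pole of $M$ the indices are not rational. Orders of Puiseux series are rational, so Lemma 3 gives $\eta_+=\eta_-=0$. These two equations have a unique solution

$$
Y=Y^0(s)\in\mathbb C[[s]]^2, \tag{11}
$$

which depends only on the balance. Thus $u,v,M\in\mathbb C((s))$. The fields $K$ and $\mathbb C((s))$ are linearly disjoint over $\mathbb C$. Therefore

$$
\operatorname{trdeg}_{\mathbb C}\mathbb C(y)=\operatorname{trdeg}_KK(y)=1 .
$$

### 3.5 The case of rational indices

It remains to treat the resonant case in which every pole of $M$ has $\alpha=\alpha_1$. The Puiseux series may now contain free coefficients, so they need not be unique. We replace uniqueness by an auxiliary polynomial, obtained by counting as in the Thue–Siegel method.

**Lemma 5.** *In the resonant case there is a nonzero $Q\in R$, depending only on system (2), that has positive order at every pole of $M$ with $\alpha=\alpha_1$.*

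*Proof.* The ring $R$ has the basis $M^ku^{a}v^{a'}$ with $0\le a,a'\le k$. For a positive integer $w$, let $R_w$ be the span of the basis elements with $\sigma k+a+a'\le w$.

The region $a\ge a'$ is parametrized by the nonnegative numbers $k-a$, $a-a'$, $a'$, which carry the weights $\sigma$, $\sigma+1$, $\sigma+2$. The region $a\le a'$ is symmetric. Hence, as $w\to\infty$,

$$
\dim R_w\sim\frac{2w^3}{6\sigma(\sigma+1)(\sigma+2)}=\frac{nw^3}{6(\sigma+1)(\sigma+2)}. \tag{12}
$$

For $Q\in R_w$, the product $z^wQ$ is a polynomial in $s,U,V$. At each retained balance with $\alpha=\alpha_1$, expand it in the monomials $s^a\eta_+^k\eta_-^l$. We require the coefficients with

$$
a\varepsilon+kj_++lj_-\le w
$$

to vanish. This imposes asymptotically $w^3/(6\varepsilon j_+j_-)$ homogeneous linear conditions per balance.

For odd $n$ there is one such balance and $\varepsilon=1/n$. For even $n$ there are two and $\varepsilon=2/n$. In both cases the total number of conditions is asymptotic to

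$$
\frac{nw^3}{6j_+j_-}. \tag{13}
$$

By (6), $j_+j_->(\sigma+1)(\sigma+2)$, since $\alpha_1\neq0$. So (12) exceeds (13), and for large $w$ some nonzero $Q$ satisfies all the conditions. By Lemma 3, $z^wQ$ then has order greater than $w$ at every pole with $\alpha=\alpha_1$. ∎

In the present case $Q(y)$ vanishes at all poles of $M$, and by Lemma 4 it is regular at all other places. A function without poles on a complete curve is constant, so $Q(y)=0$.

Since $Q$ has complex coefficients, $\operatorname{trdeg}_{\mathbb C}\mathbb C(y)\le2$. Proposition 1 with $K=\mathbb C$ excludes the value $2$.

Any differential field may be replaced by its algebraic closure without changing transcendence degrees. Sections 3.4 and 3.5 therefore prove the following.

**Proposition 2.** *If $K$ is a differential field and a solution $y$ has $\operatorname{trdeg}_KK(y)=1$, then $\operatorname{trdeg}_{\mathbb C}\mathbb C(y)=1$.*

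### 3.6 Proof of the theorem

*Part (a).* By Proposition 1, a nonconstant solution has transcendence degree $1$ or $3$ over $\mathbb C$. In the first case its Zariski closure is an invariant curve. In the second case Propositions 1 and 2 give

$$
\operatorname{trdeg}_KK(y)\in\{0,3\}\quad\text{for every differential field }K. \tag{14}
$$

We show that the value $3$ persists through each step $K_k\subset K_{k+1}$ of a closed-form tower. A step of type (I) lowers it by at most two, so by (14) it does not lower it at all.

For types (II) and (III) we use the standard description of the general solution by constants. Write $K_{k+1}=K_k(Z)$, where $Z$ is the fundamental matrix or the point of the Abelian variety. Let $K$ be the algebraic closure of $K_k$. Put $E=K(Z,y)$, and let $E^*$ be a copy of $E$ over $K$, with $Z^*$ the copy of $Z$. We work in the fraction field of the differential domain $E\otimes_KE^*$. There $y$ still has transcendence degree $3$ over $E^*$.

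In type (II), the matrix $(Z^*)^{-1}Z$ has entries with zero derivative. In type (III), $Z$ and $Z^*$ have the same logarithmic derivative $(f_1',\dots,f_g')$, so the point $Z-Z^*$ has coordinates with zero derivative [15, Ch. V]. Call these entries or coordinates $c_1,\dots,c_N$. In both cases

$$
K_{k+1}\subset E^*(c_1,\dots,c_N).
$$

Adjoining the $c_j$ one at a time gives a chain of differential fields whose steps are all of type (I). So $y$ has transcendence degree $3$ over $E^*(c_1,\dots,c_N)$, and hence over $K_{k+1}$.

Finally, a differential field containing $M$, $\psi$, $\varphi$ or $\sqrt Me^{i\varphi}$ contains $M$, $u-v$ or $u$. The variables $u,v,M$ are not algebraically independent over such a field, so it is not a closed-form field.

*Part (b).* Apply Sections 3.3–3.5, with $K=\mathbb C$, to the function field of an invariant curve $\Gamma$.

If some pole of $M$ has nonrational indices, then $\Gamma$ is the Zariski closure of one of the series (11). There are at most two retained balances for odd $n$ and four for even $n$. This proves the bounds in the nonresonant case.

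Otherwise $Q$ vanishes on $\Gamma$. Then some irreducible factor $Q_1$ of $Q$, other than $M$, vanishes on $\Gamma$, and so does $DQ_1$. By Proposition 1, $Q_1$ does not divide $DQ_1$. Hence the set $Q_1=DQ_1=0$ has dimension at most one, and $\Gamma$ is one of its finitely many components.

*Part (c).* Let $\widetilde\Gamma$ be the compact Riemann surface of an invariant curve. The derivation $D$ is a nonzero meromorphic vector field on $\widetilde\Gamma$. We show that it has no poles.

For $n\le2$ we have $s=z$. At a pole of $M$, (11) embeds the function field in $\mathbb C((z))$. There $D=\ell\,d/dz$ with $\ell\in\mathbb C[[z]]$, so $D$ preserves the local ring.

The image of $R$ in the function field is finitely generated, is stable under $D$, and generates the field. By Lemma 4, its integral closure is the ring of functions regular away from the poles of $M$. Seidenberg's theorem [20] states that a derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure. So $D$ is holomorphic away from the poles of $M$ as well.

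A compact Riemann surface with a nonzero holomorphic vector field is a torus or a sphere. On a torus the flow consists of translations. On a sphere it is $\zeta\mapsto e^{k\xi}\zeta$ or $\zeta\mapsto\zeta+\xi$ in a suitable coordinate $\zeta$. Thus $u,v,M$ are elliptic, rational in $e^{k\xi}$, or rational in $\xi$. ∎

### 3.7 Holes and modulated waves of the cubic equation

The cubic equation is often written as

$$
A_t=A+(1+ic_1)A_{xx}-(1-ic_3)|A|^2A .
$$

Condition (3) is then $c_1+c_3\ne0$, and $b_r/b_i=(c_1c_3-1)/(c_1+c_3)$. So the equation is nonresonant throughout the region $|c_1c_3-1|\le3|c_1+c_3|$, and for all but countably many values of this ratio elsewhere.

According to [7], the bounded nonconstant meromorphic waves are a pulse, a front and the heteroclinic Bekki–Nozaki hole [2]. Now consider a nonconstant solution of the nonresonant cubic equation that either tends to the same nonzero plane wave as $\xi\to\pm\infty$, or is bounded and periodic on the real line. It is not on this list, so by the Corollary it has no closed form. This applies to the homoclinic holes of [11] and to the modulated amplitude waves of [3].

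## 4 Conclusions

For every dissipative CGLE with a polynomial nonlinearity, the nonconstant closed-form travelling waves lie on finitely many algebraic curves. Every other nonconstant wave is a new transcendental function, which cannot be reduced to linear equations, Abelian functions or equations of lower order.

For the nonresonant cubic and quintic equations, this answers the question raised in [6]: there are no nonmeromorphic closed-form waves. For the countably many resonant values of $b_r/b_i$, parts (a) and (b) of the theorem still hold. We have not determined whether one of the finitely many invariant curves can then carry a branched solution.

## References

[1] I. Aranson, L. Kramer, The world of the complex Ginzburg–Landau equation, *Rev. Mod. Phys.* **74** (2002) 99–143.

[2] N. Bekki, K. Nozaki, Formations of spatial patterns and holes in the generalized Ginzburg–Landau equation, *Phys. Lett. A* **110** (1985) 133–135.

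[3] L. Brusch, A. Torcini, M. van Hecke, M. G. Zimmermann, M. Bär, Modulated amplitude waves and defect formation in the one-dimensional complex Ginzburg–Landau equation, *Physica D* **160** (2001) 127–148.

[4] F. Cariello, M. Tabor, Painlevé expansions for nonintegrable evolution equations, *Physica D* **39** (1989) 77–94.

[5] R. Conte, T. W. Ng, Meromorphic traveling wave solutions of the complex cubic-quintic Ginzburg–Landau equation, *Acta Appl. Math.* **122** (2012) 153–166.

[6] R. Conte, M. Musette, T. W. Ng, C. Wu, New solutions to the complex Ginzburg–Landau equations, arXiv:2208.14945.

[7] R. Conte, M. Musette, T. W. Ng, C. Wu, All meromorphic traveling waves of cubic and quintic complex Ginzburg–Landau equations, arXiv:2307.04220.

[8] M. V. Demina, The method of Puiseux series and invariant algebraic curves, arXiv:1810.01241.

[9] A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto–Sivashinsky equation, *J. Math. Phys. Anal. Geom.* **2** (2006) 278–286.

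[10] A. Gasull, H. Giacomini, Explicit traveling waves and invariant algebraic curves, arXiv:1305.2775.

[11] M. van Hecke, Building blocks of spatiotemporal intermittency, *Phys. Rev. Lett.* **80** (1998) 1896–1899.

[12] A. N. W. Hone, Non-existence of elliptic travelling wave solutions of the complex Ginzburg–Landau equation, *Physica D* **205** (2005) 292–306.

[13] Yu. Ilyashenko, S. Yakovenko, *Lectures on Analytic Differential Equations*, AMS, Providence, 2008, Ch. I.

[14] R. Jaoui, On the density of strongly minimal algebraic vector fields, arXiv:2301.06362.

[15] E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, New York, 1973.

[16] P. Marcq, H. Chaté, R. Conte, Exact solutions of the one-dimensional quintic complex Ginzburg–Landau equation, *Physica D* **73** (1994) 305–317.

[17] M. Musette, R. Conte, Analytic solitary waves of nonintegrable equations, *Physica D* **181** (2003) 70–79.

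[18] K. Nishioka, A note on the transcendency of Painlevé's first transcendent, *Nagoya Math. J.* **109** (1988) 63–67.

[19] W. van Saarloos, P. C. Hohenberg, Fronts, pulses, sources and sinks in generalized complex Ginzburg–Landau equations, *Physica D* **56** (1992) 303–367.

[20] A. Seidenberg, Derivations and integral closure, *Pacific J. Math.* **16** (1966) 167–173.

[21] H. Umemura, Second proof of the irreducibility of the first differential equation of Painlevé, *Nagoya Math. J.* **117** (1990) 125–171.

[22] S. Yu. Vernov, On elliptic solutions of the cubic complex one-dimensional Ginzburg–Landau equation, arXiv:nlin/0503009.

[23] H. Yoshida, Necessary condition for the existence of algebraic first integrals I, II, *Celestial Mech.* **31** (1983) 363–399.
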